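\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newcommand{\la}{{\triangleright}}
\newcommand{\ra}{{\triangleleft}}
\newcommand{\cobicross}{{\triangleright\!\!\!\blacktriangleleft}}
\newcommand{\tens}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bproof}{\goodbreak\noindent{\bf Proof\quad}}
\newcommand{\eproof}{\ $\square$\bigskip}

\begin{document}

\begin{center}
{\Large A SHORT PROOF THAT THE QUANTUM DOUBLE\\[3pt]
OF A BICROSSPRODUCT IS A BICROSSPRODUCT}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf ABSTRACT} Let $H=kM\cobicross k(G)$ be the bicrossproduct Hopf
algebra of a factorised finite group $X=GM$. Beggs and Majid proved that its
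quantum double is isomorphic to a bicrossproduct $kX\cobicross k(Y)$, with
$Y=G\times M^{\rm op}$. We give a short proof of their theorem over any field,
including the explicit isomorphism and its compatibility with the
$*$-structures. The proof rests on the fact that a commuting square in a
factorised group is determined by two adjacent sides. This reduces each side of
Drinfeld's cross relation to a single term.
\end{quote}

\section{INTRODUCTION}

A factorisation $X=GM$ of a finite group gives rise to a Hopf algebra
$H=kM\cobicross k(G)$, the bicrossproduct of \cite{Tak,Ma:phy}. Its quantum
double $D(H)$ \cite{Dri} was computed in \cite{BGM}. Beggs and Majid
\cite[Proposition~2.1 and Theorem~2.2]{BM} then constructed a matched pair
$(Y,X)$ and an isomorphism $\psi:D(H)\to kX\cobicross k(Y)$, and so obtained a
family of quasitriangular bicrossproducts. Their proof verifies the matched pair
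axioms by hand. It then compares the two Hopf $*$-algebras one operation at a
time, starting from the cross relations found in \cite{BGM}. Our purpose is to
prove the same statement with much less computation.

We recall three later approaches. Lu, Yan and Zhu \cite{LYZ} deduce over
$\mathbb C$ that $D(H)$ is a bicrossproduct from their classification of Hopf
algebras with positive bases. They also record that tracing through the proof of
the classification gives the factorisation of $X\times X$ into $G\times M$ and
the diagonal. Aguiar and Andruskiewitsch \cite[Theorem~5.10]{AA} extend the
theorem to groupoids and weak Hopf algebras. They work with square diagrams, and
check the axioms of the doubled matched pair by a long calculation in an
appendix. Burciu \cite{Bur} shows that the double of any abelian extension is an
abelian extension, over an algebraically closed field of characteristic zero.

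We take two ideas from the literature. The group $X\times X$ comes from
\cite{LYZ}, and the calculus of squares is that of
\cite{Ma:book,Tak:sur,AN,AA}. Our contribution is the argument in Section~2.
Starting from $X\times X$ leaves no matched pair axioms to check. The two
factors $H$ and $H^{*\rm op}$ of the double then map into the new bicrossproduct
by monomial formulae, and their cross relation is an equality between two basis
vectors. We need neither a classification theorem nor a multiplication table for
$D(H)$. Only the standard constructions recalled below are assumed.

\section*{Preliminaries}

The field $k$ is arbitrary. Every element of the finite group $X$ is uniquely a
product of an element of the subgroup $G$ and an element of the subgroup $M$.
Taking inverses, the same holds in the other order. The letters $u,v,w$ denote
elements of $G$, and $m,n,r,s,t$ denote elements of $M$. The mutual actions are
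defined by $su=(s\la u)(s\ra u)$.

A {\em square} $[s,u;u',s']$ is a relation $su=u's'$, so that $u'=s\la u$ and
$s'=s\ra u$. Its entries are the top, right, left and bottom sides:
\[
\begin{array}{ccc}
\bullet&\xrightarrow{\ s\ }&\bullet\\
{\scriptstyle u'}\big\downarrow\ &&\ \big\downarrow{\scriptstyle u}\\
\bullet&\xrightarrow[\ s'\ ]{}&\bullet
\end{array}
\]
The relation can also be written $u'^{-1}s=s'u^{-1}$. Unique factorisation,
applied to its two forms, shows that
\begin{center}
{\em any two adjacent sides belong to exactly one square.}
\end{center}
We write a dot for a side whose value is not needed.

The bicrossproduct $H=kM\cobicross k(G)$ has the squares
$[t,v;v',t']=t\tens\delta_v$ as a basis. Its product joins squares side by side,
and its coproduct cuts a square into an upper and a lower part:
\begin{align}
[s,u;u',s']\,[t,v;v',t']&=\delta_{u,v'}\,[st,v;u',s't'],\label{prod}\\
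\Delta[t,v;v',t']&=\sum_{v_1v_2=v}[t,v_1;\cdot,r]\tens[r,v_2;\cdot,t'],
\label{coprod}
\end{align}
where $r=t\ra v_1$. These operations define a Hopf algebra
\cite{Tak,Ma:phy,Ma:book}. As an algebra it is the cross product in which
$t\tens\delta_v=t\,\delta_v=\delta_{v'}\,t$. We denote the dual basis of $H^*$
by $\{s,u;u',s'\}=\delta_s\tens u$. Transposing (\ref{coprod}) and (\ref{prod})
gives
\begin{align}
\{s,u;u',s'\}\,\{t,v;v',t'\}&=\delta_{s',t}\,\{s,uv;u'v',t'\},\label{dprod}\\
\Delta\{s,u;u',s'\}&=\sum_{s_1s_2=s}\{s_1,w;u',\cdot\}\tens\{s_2,u;w,\cdot\},
\label{dcoprod}
\end{align}
where $w=s_2\la u$. If $k$ has an involution, the $*$-structure of $H$ is given
by $t^*=t^{-1}$ and $\delta_v^*=\delta_v$. On the two bases we have
\[
[t,v;v',t']^*=[t^{-1},v';v,t'^{-1}],\qquad
\{s,u;u',s'\}^*=\{s',u^{-1};u'^{-1},s\}.
\]

The quantum double $D(H)$ is the tensor product coalgebra $H^*\tens H$. It
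contains $H^{*\rm op}$ and $H$ as subalgebras, with $a\tens h=ah$ and
\[
ha=\sum\pair{a_{(1)}}{Sh_{(1)}}\,a_{(2)}h_{(2)}\,\pair{a_{(3)}}{h_{(3)}}.
\]
Its $*$-structure is $(ah)^*=h^*a^*$; see \cite{Dri,Ma:book,Ma:mec}. We use this
definition in the following standard form. Let $i:H\to K$ and
$j:H^{*\rm op}\to K$ be algebra maps satisfying
\begin{equation}\label{cross}
\sum\pair{a_{(1)}}{h_{(1)}}\,i(h_{(2)})j(a_{(2)})
=\sum j(a_{(1)})i(h_{(1)})\,\pair{a_{(2)}}{h_{(2)}}.
\end{equation}
Then $a\tens h\mapsto j(a)i(h)$ is an algebra map $D(H)\to K$. Indeed,
$\sum\pair{a_{(1)}}{Sh_{(1)}}\pair{a_{(2)}}{h_{(2)}}=\epsilon(a)\epsilon(h)$, so
convolving (\ref{cross}) on the left with $\pair{a}{Sh}$ gives the defining
relation of $D(H)$ for $i(h)j(a)$.

\section{$D(H)$ as a bicrossproduct}

We first obtain the matched pair of \cite{BM} from the factorisation of
\cite{LYZ}.

\begin{propos}\label{group}
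Let $Y=G\times M\subset X\times X$, and identify $X$ with the diagonal subgroup.
Then $X\times X=YX$ is a factorisation. If $(v,t^{-1})\in Y$ is given the label
$vt\in X$, then $Y$ becomes $G\times M^{\rm op}$, with law $(us).(vt)=uvts$, and
the mutual actions of $X$ and $Y$ are
\[
us\,\tilde\la\,vt=us\,vt\,(us)^{-1},\qquad
us\,\tilde\ra\,vt=\big((s\ra v)ts^{-1}\la u^{-1}\big)^{-1}(s\ra v).
\]
\end{propos}
\bproof The equation $(v,m)(x,x)=(x_1,x_2)$ says that $vm^{-1}=x_1x_2^{-1}$ and
$x=v^{-1}x_1$, so it has exactly one solution. This gives the factorisation, and
the group law on labels is immediate. A square $[x,(v,m);(v',m'),x']$ of this
factorisation is a pair of relations
\begin{equation}\label{big}
xv=v'x',\qquad xm=m'x'.
\end{equation}
Hence $v'm'^{-1}=x(vm^{-1})x^{-1}$, which is the formula for $\tilde\la$. For
$x=us$ and $m=t^{-1}$ this element is $u(s\la v)\,n\,u^{-1}$, where
$n=(s\ra v)ts^{-1}$. Its factor in $G$ is $v'=u(s\la v)(n\la u^{-1})$. Thus
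$x'=v'^{-1}usv=(n\la u^{-1})^{-1}(s\ra v)$, which is the formula for
$\tilde\ra$. \eproof

Let $K=kX\cobicross k(Y)$ be the bicrossproduct of this factorisation. Formulae
(\ref{prod}) and (\ref{coprod}) apply to $K$, with the squares (\ref{big}) as
basis. Each of
\[
p_v=\sum_{m\in M}\delta_{(v,m)}\quad(v\in G),\qquad
q_s=\sum_{w\in G}\delta_{(w,s)}\quad(s\in M)
\]
is a family of orthogonal idempotents in $K$ with sum $1$. From now on we write
\[
a=\{s,u;u',s'\}\in H^*,\qquad h=[t,v;v',t']\in H
\]
for typical basis vectors.

\begin{lemma}\label{maps}
The formulae $i(h)=t\,p_v$ and $j(a)=u'^{-1}q_s$ define algebra maps $i:H\to K$
and $j:H^{*\rm op}\to K$, which respect $*$ if $k$ has an involution. Moreover,
\begin{align}
j(a)i(h)&=u'^{-1}t\;\delta_{(v,\,t^{-1}st')}
=[\,u'^{-1}t,\ (v,t^{-1}st');\ \cdot\,,\ u^{-1}t'\,],\label{ji}\\
i(h)j(a)&=t\,u'^{-1}\,\delta_{(u'vu^{-1},\,s)}.\label{ij}
\end{align}
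\end{lemma}
\bproof Since $tv=v't'$ and $u'^{-1}s=s'u^{-1}$, the criterion (\ref{big}) shows
that each term in
\begin{align*}
i(h)&=\sum_{m\in M}\,[\,t,\ (v,m);\ (v',tmt'^{-1}),\ t'\,],\\
j(a)&=\sum_{w\in G}\,[\,u'^{-1},\ (w,s);\ (u'^{-1}wu,s'),\ u^{-1}\,]
\end{align*}
is a square. We multiply these sums by (\ref{prod}). In $j(a)i(h)$ only the term
with $(w,s)=(v',tmt'^{-1})$ survives, and this gives (\ref{ji}). In $i(h)j(a)$
only the term with $(v,m)=(u'^{-1}wu,s')$ survives, and this gives (\ref{ij}).

Reading off the left sides of the same squares, we also have
\begin{equation}\label{move}
i(h)=t\,p_v=p_{v'}\,t,\qquad j(a)=u'^{-1}q_s=q_{s'}\,u'^{-1}.
\end{equation}
Therefore
\[
s\,p_u\cdot t\,p_v=\delta_{u,v'}\,st\,p_v,\qquad
v'^{-1}q_t\cdot u'^{-1}q_s=\delta_{s',t}\,(u'v')^{-1}q_s,
\]
which are the images of (\ref{prod}) and of (\ref{dprod}) in the opposite order.
Units are preserved because $\sum p_v=\sum q_s=1$. Finally, (\ref{move}) gives
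$i(h)^*=t^{-1}p_{v'}=i(h^*)$ and $j(a)^*=u'q_{s'}=j(a^*)$. \eproof

\begin{theorem}[Beggs and Majid]\label{main}
With elements of $Y$ labelled as in Proposition~\ref{group}, the map
\[
\psi:D(H)\to kX\cobicross k(Y),\qquad
\psi(\delta_s\tens u\tens t\tens\delta_v)
=(s\la u)^{-1}t\tens\delta_{v(t\ra v)^{-1}s^{-1}t}
\]
is an isomorphism of Hopf algebras. If $k$ has an involution, it is an
isomorphism of Hopf $*$-algebras.
\end{theorem}
\bproof The label of $(v,t^{-1}st')$ is $vt'^{-1}s^{-1}t$, so (\ref{ji}) says
that $\psi(a\tens h)=j(a)i(h)$.

\medskip\noindent{\em Bijectivity.} Given $x\in X$ and $(v,m)\in Y$, there is a
unique way to write $x=u'^{-1}t$. The adjacent sides $t,v$ determine $h$, and
then the adjacent sides $u'$ and $s=tmt'^{-1}$ determine $a$. So
$x\,\delta_{(v,m)}$ is the image of exactly one basis vector $a\tens h$.

\medskip\noindent{\em Product.} By Lemma~\ref{maps}, only (\ref{cross}) remains
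to be checked. In (\ref{coprod}), $h_{(1)}$ runs once through the squares with
top $t$. In (\ref{dcoprod}), $a_{(1)}$ runs once through the squares with left
side $u'$. These sides are adjacent, so the two lists have exactly one square
$[t,w;u',r]$ in common. The left-hand side of (\ref{cross}) therefore has a
single term, with
\[
h_{(2)}=[r,w^{-1}v;\cdot,t'],\qquad a_{(2)}=\{t^{-1}s,u;w,\cdot\}.
\]
By (\ref{ij}) and $tw=u'r$, this term is
\[
rw^{-1}\,\delta_{(vu^{-1},\,t^{-1}s)}=u'^{-1}t\;\delta_{(vu^{-1},\,t^{-1}s)}.
\]
Likewise $h_{(2)}$ runs once through the squares with bottom $t'$, and $a_{(2)}$
runs once through those with right side $u$. Their only common square is
$[\bar r,u;\bar w,t']$, say. So the right-hand side of (\ref{cross}) has a single
term, with
\[
a_{(1)}=\{s\bar r^{-1},\bar w;u',\cdot\},\qquad
h_{(1)}=[t,vu^{-1};\cdot,\bar r].
\]
By (\ref{ji}), this term is again $u'^{-1}t\;\delta_{(vu^{-1},\,t^{-1}s)}$.

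\medskip\noindent{\em Coproduct.} Applying (\ref{ji}) to (\ref{coprod}) and
(\ref{dcoprod}), we find that $(\psi\tens\psi)\Delta(a\tens h)$ equals
\[
\sum_{v_1v_2=v,\ s_1s_2=s}
[\,u'^{-1}t,\ (v_1,t^{-1}s_1r);\ \cdot\,,\ w^{-1}r\,]\tens
[\,w^{-1}r,\ (v_2,r^{-1}s_2t');\ \cdot\,,\ u^{-1}t'\,],
\]
where now $r=t\ra v_1$ and $w=s_2\la u$. In each term the bottom of the first
square is the top of the second, and the right sides have product
$(v,t^{-1}st')$. As $v_1$ and $s_1$ vary, $(v_1,t^{-1}s_1r)$ runs once through
$Y$. By (\ref{coprod}) for $K$, the sum is $\Delta\psi(a\tens h)$.

\medskip
Thus $\psi$ is a bijection preserving product and coproduct. It then preserves
the unit, counit and antipode, since these are unique. Finally,
Lemma~\ref{maps} gives
\[
\psi((ah)^*)=\psi(h^*a^*)=i(h)^*j(a)^*=\psi(ah)^*.
\]
\eproof

Transporting the quasitriangular structure of $D(H)$ now gives that of
\cite[Corollary~2.3]{BM}, in a factorised form.

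\begin{corol}
The Hopf algebra $kX\cobicross k(Y)$ has the quasitriangular structure
\[
{\cal R}=\Big(\sum_{w\in G}w^{-1}\tens p_w\Big)
\Big(\sum_{s\in M}q_s\tens s\Big).
\]
\end{corol}
\bproof The quasitriangular structure of $D(H)$ \cite{Dri,Ma:book} is the sum of
$\{s,u;u',s'\}\tens[s,u;u',s']$ over all squares. By (\ref{move}), the image of
such a term is $u'^{-1}q_s\tens p_{u'}s$. The adjacent sides $u'$ and $s$ vary
freely and determine the square. \eproof

\begin{example}\rm
Take $X=S_3$, with $G$ of order $3$ and $M$ of order $2$. Then $Y$ is cyclic of
order $6$. In \cite[Example~2.6]{BM} the double cross product $Y\bowtie X$ is
identified with $S_3\times S_3$ by consulting a table of groups and counting
involutions. By Proposition~\ref{group}, an isomorphism is
$((v,m),x)\mapsto(vx,mx)$.
\end{example}

\end{document}
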